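\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Brekke--Seip problem]{The Brekke--Seip problem and exact geometric conditions for multiple sampling and interpolation in the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no divisor, whatever its multiplicities, is both sampling and interpolating for the Fock space $\F^p$, $0<p\le\infty$. This settles a question of Brekke and Seip. When the multiplicities tend to infinity and $1\le p\le\infty$, we also characterize the sampling divisors and the interpolating divisors geometrically.
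\end{abstract}

\maketitle

\section{Introduction and main results}

The density theorems of Seip and Seip--Wallst\'en \cite{S,SW} show that a sequence cannot be both sampling and interpolating for the Fock space. Brekke and Seip \cite{BS} extended these theorems to bounded multiplicities, and asked whether the two properties become compatible when the multiplicities are unbounded.

Borichev, Hartmann, Kellay and Massaneda \cite{BHKM} gave a negative answer for $2\le p\le\infty$ when the multiplicities \emph{tend to infinity}. They attach a disc of radius $\sqrt m$ to a point of multiplicity $m$, and obtain covering and separation conditions on these discs. The radii in their necessary conditions and in their sufficient conditions differ by an additive constant. Conditions of the same type were later found for Bergman spaces \cite{ACHK} and for spaces of polynomials \cite{CMO}. Bounded multiplicities in weighted Fock spaces are treated in \cite{EHR}.

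Here we answer the question of Brekke and Seip with no assumption on the multiplicities. For multiplicities tending to infinity, we also close the gap between the necessary and the sufficient conditions of \cite{BHKM}.

\subsection{Arbitrary multiplicities}
For an entire function $f$ put
\[
f^*(z)=|f(z)|e^{-|z|^2/2},\qquad \|f\|_p=\|f^*\|_{L^p(\C)},\qquad 0<p\le\infty,
\]
and let $\F^p=\{f:\|f\|_p<\infty\}$. The weight $e^{-\alpha|z|^2/2}$ reduces to this one by a dilation.

A divisor $X=\{(\lambda,m_\lambda)\}_{\lambda\in\Lambda}$ is a countable set $\Lambda\subset\C$ with positive integer multiplicities. Let $N_\lambda$ be the space of entire functions vanishing at $\lambda$ to order at least $m_\lambda$. For $f\in\F^p$ set
\[
[f]_\lambda=\inf_{g\in N_\lambda}\|f-g\|_p,\qquad [f]_X=\big\|([f]_\lambda)_{\lambda\in\Lambda}\big\|_{\ell^p}.
\]

\begin{definition*}
The divisor $X$ is \emph{sampling} for $\F^p$ if $[f]_X\asymp\|f\|_p$ on $\F^p$. It is \emph{interpolating} if, whenever $f_\lambda\in\F^p$ and $([f_\lambda]_\lambda)_\lambda\in\ell^p$, some $f\in\F^p$ satisfies $f-f_\lambda\in N_\lambda$ for all $\lambda$. It is a \emph{uniqueness} divisor if $\F^p\cap\bigcap_\lambda N_\lambda=\{0\}$.
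\end{definition*}

These are the notions used in \cite{BHKM}.

\begin{theorem}\label{main}
Let $0<p\le\infty$. An interpolating divisor for $\F^p$ is never a uniqueness divisor. In particular, no divisor is both sampling and interpolating for $\F^p$.
\end{theorem}

Thus the subspaces $\F^2\ominus(N_\lambda\cap\F^2)$ never form a Riesz basis of $\F^2$.

\begin{corollary}\label{finite}
Let $0<p\le\infty$. Sampling and interpolation for $\F^p$ are each preserved when finitely many points are added or removed, or finitely many multiplicities are changed.
\end{corollary}

\subsection{Large multiplicities, $1<p<\infty$}
We write
\[
r_\lambda=\sqrt{m_\lambda},\qquad D_\lambda=D(\lambda,r_\lambda),\qquad S_X=\sup_{z\in\C}\sum_{\lambda}\chi_{D_\lambda}(z),
\]
where $D(z,r)$ is the open disc, empty if $r\le0$. The \emph{finite overlap condition} is $S_X<\infty$. By $m_\lambda\to\infty$ we mean that only finitely many multiplicities lie below any given bound. Lebesgue measure, on $\C$ or on $\R$, is denoted by $|\cdot|$.

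\begin{theorem}\label{samp}
Let $1<p<\infty$ and $m_\lambda\to\infty$. Then $X$ is sampling for $\F^p$ if and only if $S_X<\infty$ and there are $A,\gamma>0$ such that
\begin{equation}\label{thick}
\Big|\mathcal E\cap\bigcup_{\lambda}D_\lambda\Big|\ge\gamma\quad\text{for every solid ellipse $\mathcal E$ of area $A$.}
\end{equation}
\end{theorem}

\begin{theorem}\label{int}
Let $1<p<\infty$ and $m_\lambda\to\infty$. Then $X$ is interpolating for $\F^p$ if and only if there is $A$ such that
\begin{equation}\label{area}
|D_\lambda\cap D_\mu|\le A,\qquad\lambda\ne\mu.
\end{equation}
\end{theorem}

The ellipses in \eqref{thick} have arbitrary eccentricity. Condition \eqref{area} allows two large discs to overlap to a depth of order $\min(m_\lambda,m_\mu)^{-1/6}$.

\subsection{Large multiplicities, $p=1$ and $p=\infty$}

\begin{theorem}\label{end}
Let $p\in\{1,\infty\}$ and $m_\lambda\to\infty$.
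\begin{itemize}
\item[(a)] $X$ is sampling for $\F^p$ if and only if there are $L_0,c>0$ such that
\begin{equation}\label{segm}
\text{every segment of length $L_0$ meets }\bigcup_\lambda D(\lambda,r_\lambda-c),
\end{equation}
and, in the case $p=1$, also $S_X<\infty$.
\item[(b)] $X$ is interpolating for $\F^p$ if and only if, for some $c>0$, the discs $D(\lambda,r_\lambda+c)$ are pairwise disjoint after finitely many are deleted.
\end{itemize}
\end{theorem}

The answers therefore depend on $p$. For instance, a chain of tangent discs with radii tending to infinity is interpolating for $\F^2$ but not for $\F^\infty$. Our arguments also extend the results of \cite{BHKM} to $1<p<2$, as was asked there; see Subsection~\ref{last}. We do not obtain a characterization when $p<1$, or when the multiplicities are unbounded without tending to infinity.

\medskip
Sections~\ref{sgeo} and \ref{sloc} contain geometrical lemmas and local estimates. Theorem~\ref{main} and its corollary are proved in Section~\ref{smain}. Section~\ref{slim} studies limits of large discs. Sampling is treated in Section~\ref{ssamp} and interpolation in Section~\ref{sint}.

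For Theorem~\ref{main} we test a Lagrange formula on two distant clusters of nodes. This is the classical way to obtain Muckenhoupt conditions, see \cite{LS}; generating functions are used in Fock-type spaces in \cite{BL}. The test shows that the sum of the radii grows at most linearly. This contradicts a quantitative variant of Wesler's theorem \cite{W} on the divergence of the sum of the radii in a disc packing. For the other theorems we use Beurling's method of weak limits, as in \cite{S,BS}; large discs then become half-planes. If $1<p<\infty$, the case of two complementary half-planes requires a second limit, at a large scale along their common boundary.

We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on $p$ and on the constants in the hypotheses, and $a\asymp b$ if $a\lesssim b\lesssim a$. Further, $z=x+iy$, $\C_\pm=\{\pm y>0\}$, $\Gamma_\lambda=\partial D_\lambda$, $d_\lambda(z)=\dist(z,D_\lambda)$, and $q$ is the exponent conjugate to $p\ge1$. In limit arguments we usually suppress the index $n$, and we pass to subsequences freely.

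\section{Three geometrical results}\label{sgeo}

A disc of radius at least $\rho$ which meets $D(z,t)$ contains a disc of radius $\rho$ lying in $D(z,t+2\rho)$. Comparing areas, we get
\begin{equation}\label{count}
\#\{\lambda:r_\lambda\ge\rho,\ D_\lambda\cap D(z,t)\ne\varnothing\}\le S_X(2+t/\rho)^2.
\end{equation}
Since $r_\lambda\ge1$, it follows that for fixed $a>0$
\begin{equation}\label{gauss}
\sum_{\lambda:\,d_\lambda(z)\ge t}e^{-a\,d_\lambda(z)^2}\lesssim S_Xe^{-at^2/2},\qquad t\ge0.
\end{equation}

\subsection{The sum of the radii}

\begin{lemma}\label{radii}
Let $S_X<\infty$ and $C\ge1$. Suppose that the discs $D(\lambda,r_\lambda-C)$ are pairwise disjoint and the discs $D'_\lambda=D(\lambda,r_\lambda+C)$ cover $\C$. Then there are arbitrarily large $R$ and points $a\in\C$ such that both discs $B_\pm=D(a\pm R,R/4)$ satisfy
\[
\sum_{D_\lambda\subset B_\pm}r_\lambda\gtrsim R\log R.
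\]
\end{lemma}

\begin{proof}
If the radii are bounded, a comparison of areas gives the lower bound $R^2$. Otherwise let $D(a,R)$ be a large disc of the divisor. We may take $a=0$ and consider only $B_+$. Put $\rho=R-3C$ and
\[
W=\{z\in D(R,R/8):|z|>R+C\},\qquad \varkappa(E)=\int_{E\cap W}\frac{dx\,dy}{|z|-\rho}.
\]
Polar coordinates give $\varkappa(W)\gtrsim R\log R$.

Let $D'_\lambda$ meet $W$, so that $\lambda\ne0$. Then $D'_\lambda$ misses $D(0,\rho)$. For $r_\lambda>C$ this follows from the disjointness hypothesis, and otherwise from $\operatorname{diam}D'_\lambda\le4C$. Rotate so that $\lambda>0$, and let $x_0\ge\rho$ be the leftmost point of $\partial D'_\lambda$. On $D'_\lambda$ we have $|z|-\rho\ge x-x_0$. Hence, with $b=r_\lambda+C$,
\[
\varkappa(D'_\lambda)\le\int_0^{2b}\frac{2\sqrt{2bt}}{t}\,dt=8b\lesssim r_\lambda.
\]
Moreover, for $0<t<R$ the circle $|z|=\rho+t$ meets $\{x>\rho\}$ in an arc of length $O(\sqrt{Rt})$. So we also have $\varkappa(D'_\lambda)\lesssim R$.

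By \eqref{count}, only $O(1)$ of the discs $D'_\lambda$ meeting $W$ have radius at least $R/16$. The others lie in $B_+$. Thus $R\log R\lesssim R+\sum_{D_\lambda\subset B_+}r_\lambda$.
\end{proof}

\subsection{Flat sequences}
A \emph{side} $\Omega$ is a disc $D(\lambda,r)$, $r^2\in\mathbb N$, or the exterior of its closure. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second, and define
\[
\sigma_\Omega(z)=\epsilon\,\frac{r^2-|z-\lambda|^2}{2r},\qquad
s_\Omega(z)=\epsilon\,\frac{r^2-(z-\lambda)(z-\bar\lambda)}{2r}.
\]
Then $\Omega=\{\sigma_\Omega>0\}$, and $s_\Omega$ is the real quadratic polynomial equal to $\sigma_\Omega$ on $\R$. Along a subsequence, sides with $r\to\infty$ converge to an open half-plane, to $\C$, or to $\varnothing$, in the sense that the signed distances to the boundary converge locally uniformly.

Given numbers $\ell=\ell_n\to\infty$, put
\[
\tau_\Omega(w)=\ell\,s_\Omega(\ell w).
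\]
This polynomial is concave on $\R$ for discs and convex for exteriors. Let $\|\tau\|$ be the largest modulus of a coefficient of $\tau$. We call a sequence of sides \emph{flat} if $\|\tau_\Omega\|=O(\ell)$. In that case $r\gtrsim\ell^2$, $\Re\lambda=O(r/\ell)$ and $\dist(0,\partial\Omega)=O(1)$. So we may assume that $\epsilon\lambda/r\to\pm i$, and we call the sequence \emph{upper} or \emph{lower} accordingly. Uniformly for $z=O(\ell)$,
\begin{equation}\label{flat}
\sigma_\Omega(z)=s_\Omega(x)\pm(1+o(1))y,\qquad |\sigma_\Omega(z)|=(1+o(1))\dist(z,\partial\Omega).
\end{equation}
In particular, for bounded $x,y$,
\begin{equation}\label{member}
\ell x+iy/\ell\in\Omega\iff\tau_\Omega(x)\pm(1+o(1))y>0.
\end{equation}
The map $(x,y)\mapsto\ell x+iy/\ell$ preserves areas and ellipses. If $\tau_\Omega$ is bounded, then $\Omega\to\C_\pm$. If $\|\tau_\Omega\|\to\infty$, we denote by $\tilde\tau_\Omega\ne0$ the limit of $\tau_\Omega/\|\tau_\Omega\|$ along a subsequence.

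\begin{lemma}\label{shallow}
Let $X_n$ be divisors with $S_{X_n}=O(1)$ and $\min r_\lambda\to\infty$, and let $\ell\to\infty$. Fix $T,L\ge1$ and put
\[
Z_\lambda=\{x\in[-T,T]:\dist(\ell x,\Gamma_\lambda)\le L\}.
\]
Along a subsequence, one can remove finitely many flat sequences of discs so that the remaining discs satisfy $\sum|Z_\lambda|\to0$.
\end{lemma}

\begin{proof}
We have $|Z_\lambda|\le4\sqrt{Lr_\lambda}/\ell$ once $r_\lambda\ge L$. For $L\le\rho\le\ell$, by \eqref{count}, there are $O(\ell/\rho)$ discs with $\rho\le r_\lambda<2\rho$ and $Z_\lambda\ne\varnothing$. Summing dyadically, we see that the discs with $r_\lambda\le\ell$ contribute $O((\min r_\lambda)^{-1/2})$.

Only $O(1)$ larger discs have $Z_\lambda\ne\varnothing$. Arrange them into sequences along which $|Z_\lambda|$ converges. If the limit is positive, then $|s_{D_\lambda}(\ell x)|\le2L$ on a subset of $[-T,T]$ whose measure is bounded below. This quadratic polynomial then has bounded coefficients, so the sequence is flat.
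\end{proof}

\begin{lemma}\label{scale}
Consider finitely many sequences of sides, all discs or all exteriors. Suppose that each converges to $\C_+$ or to $\C_-$, and that both limits occur. Along a subsequence, and after rigid changes of coordinates converging to a real translation, there are $\ell\to\infty$ such that:
\begin{itemize}
\item[(a)] for each sequence, $\tau_\Omega$ converges or $\|\tau_\Omega\|\to\infty$;
\item[(b)] $\tau_\Omega$ converges for at least one upper and one lower sequence;
\item[(c)] the limits $\tau^+,\tau^-$ of any such pair satisfy $\tau^++\tau^-\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a segment of length $l$ admissible if it meets $D(0,1)$ and $|\sigma_{\Omega^+}|+|\sigma_{\Omega^-}|\le1/l$ on it, for some pair of our sides with $\Omega^\pm\to\C_\pm$. For each $n$ the admissible lengths are bounded. Their supremum tends to infinity, since any fixed real segment through $0$ is eventually admissible.

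Choose an admissible segment whose length $\ell$ is at least half the supremum. Take the new real axis along it, and the new origin at one of its points in $D(0,1)$. For the corresponding pair, $\tau_{\Omega^\pm}$ are bounded. Hence the new axis tends to the old one, and we orient it accordingly. Passing to a subsequence gives (a) and (b).

Suppose that $\tau^++\tau^-\equiv0$ for some pair. The quadratic coefficients have the same sign, so $\tau^+$ is affine. By \eqref{flat}, both functions $\sigma_{\Omega^\pm}$ are $o(1/\ell)$ on the segment $\{\ell x-i\tau^+(x)/\ell:|x|\le2\}$. This segment is eventually admissible and has length at least $4\ell$, a contradiction.
\end{proof}

\section{Local estimates and the finite overlap condition}\label{sloc}

We recall some standard facts, see \cite[Chapter 2]{Z}. The translations $T_wf(z)=e^{\bar wz-|w|^2/2}f(z-w)$ satisfy $(T_wf)^*(z)=f^*(z-w)$. Our problems are therefore invariant under rigid motions. We have
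\begin{equation}\label{mean}
f^*(z)\lesssim\|f^*\|_{L^p(D(z,1))}.
\end{equation}
Under the pairing $\langle f,g\rangle=\pi^{-1}\int f\bar ge^{-|z|^2}dx\,dy$, and with equivalent norms, $\F^p$ is the dual of $\F^q$ for $1<p\le\infty$, and $\F^1$ is the dual of $\{f\in\F^\infty:f^*\to0\text{ at }\infty\}$. Also $\langle f,T_w1\rangle=f(w)e^{-|w|^2/2}$.

By \eqref{mean} and \eqref{count}, for every line or circle $\Gamma$,
\begin{equation}\label{trace}
\|f^*\|_{L^p(\Gamma)}\lesssim\|f\|_p,\qquad
\sum_\lambda\int_{\Gamma_\lambda}(f^*)^p\,|dz|\lesssim S_X\|f\|_p^p\quad(p<\infty).
\end{equation}
We shall use the maximal function of Peetre type
\[
\M f(z)=\sup_{w}f^*(w)(1+|z-w|)^{-3}.
\]
By \eqref{mean}, $(\M f)^p\lesssim(f^*)^p*(1+|\cdot|)^{-3p}$ for finite $p$. Hence $\|\M f\|_{L^p}\lesssim\|f\|_p$ for $1\le p\le\infty$.

Let $K_\lambda=\operatorname{span}\{T_\lambda(z^j):j<m_\lambda\}$. Its annihilator in $\F^p$ is $N_\lambda\cap\F^p$, so the Hahn--Banach theorem gives
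\begin{equation}\label{dual}
[f]_\lambda\asymp\sup\{|\langle k,f\rangle|:k\in K_\lambda,\ \|k\|_q\le1\},\qquad1\le p\le\infty.
\end{equation}
Let $P_\lambda$ be the projection onto $K_\lambda$ along $N_\lambda$. For $\lambda=0$ it is a Taylor partial sum. M.~Riesz's theorem on partial sums, applied on each circle $|z|=\rho$, gives
\begin{equation}\label{riesz}
\|P_\lambda f\|_p\asymp[f]_\lambda,\qquad1<p<\infty.
\end{equation}

With $m=m_\lambda$ and $r=r_\lambda$, put $\Phi_\lambda=r^{-m}e^{m/2}T_\lambda(z^m)$. Then $\Phi_\lambda^*=e^{v_\lambda}$, where
\[
v_\lambda(z)=r^2\log(1+t/r)-rt-t^2/2,\qquad t=|z-\lambda|-r.
\]
In terms of $d=\dist(z,\Gamma_\lambda)$ we obtain
\begin{equation}\label{v}
\begin{gathered}
v_\lambda\le-d^2/2\ \text{ on }\C,\qquad v_\lambda\le-d^2\ \text{ on }D_\lambda,\\
v_\lambda=-d^2+O(d^3/r)\ \text{ for }d\le r/2.
\end{gathered}
\end{equation}
Set $N(\Omega)=N_\lambda$ if $\Omega=D_\lambda$, and $N(\Omega)=K_\lambda$ if $\Omega$ is the exterior of $D_\lambda$. For $g\in N(\Omega)$ the quotient $g/\Phi_\lambda$ is holomorphic and bounded in $\overline\Omega$, and its modulus on $\Gamma_\lambda$ is $g^*$. The next lemma is a variant of the maximum principle arguments in \cite[Section 7]{BHKM}.

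\begin{lemma}\label{decay}
Let $\Omega$ be a side of $\Gamma_\lambda$, $g\in N(\Omega)$, $z\in\Omega$ and $d=\dist(z,\Gamma_\lambda)$. Then $g^*(z)\le e^{v_\lambda(z)}\|g\|_\infty$, and
\[
g^*(z)\lesssim(1+d)^6e^{v_\lambda(z)}\M g(z)\lesssim e^{-d^2/4}\M g(z).
\]
\end{lemma}

\begin{proof}
The first claim is the maximum principle for $g/\Phi_\lambda$. For the second, choose $z'\notin\Omega$ with $\dist(z',\Gamma_\lambda)=1$ and $|z-z'|=1+d$. For $\zeta\in\Gamma_\lambda$ we have $1+|\zeta-z|\le(3+d)|\zeta-z'|$. Now apply the maximum principle to $(\zeta-z')^{-3}g(\zeta)/\Phi_\lambda(\zeta)$.
\end{proof}

If $X$ is interpolating, the open mapping theorem provides solutions whose norms are controlled by the data. Interpolating $f$ at $\mu$ and $0$ elsewhere, we see that for $\lambda\ne\mu$ every $f\in\F^p$ splits as
\begin{equation}\label{split}
f=g+g',\qquad g\in N_\lambda,\quad g'\in N_\mu,\quad\|g\|_p+\|g'\|_p\lesssim\|f\|_p.
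\end{equation}

\begin{lemma}\label{sep}
If $X$ is interpolating for $\F^p$, $0<p\le\infty$, then the discs $D(\lambda,r_\lambda-C)$ are pairwise disjoint for some $C$, and $S_X<\infty$.
\end{lemma}

\begin{proof}
Applying \eqref{split} to $T_z1$ gives $e^{v_\lambda(z)}+e^{v_\mu(z)}\gtrsim1$ on $D_\lambda\cap D_\mu$. By \eqref{v}, this proves the first claim. If $|\lambda-\mu|<1$, the choice $z=\mu$ gives $1\lesssim e^{v_\lambda(\mu)}\le\sqrt e\,|\lambda-\mu|$. So $\Lambda$ is uniformly separated, and the discs with $r_\lambda\le2C$ have bounded overlap. The other discs have bounded overlap by \eqref{count}, applied to the disjoint discs $D(\lambda,r_\lambda-C)$.
\end{proof}

\begin{lemma}\label{quot}
\begin{itemize}
\item[(a)] Let $0<p\le\infty$. Then $[T_w1]_\lambda\lesssim e^{-d_\lambda(w)^2/4}$ for all $w$, and $[T_w1]_\lambda\gtrsim1$ for $w\in D_\lambda$.
\item[(b)] Let $1\le p\le\infty$. Then $[f]_\lambda\lesssim\|f^*e^{-d_\lambda^2/4}\|_{L^p}$.
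\end{itemize}
\end{lemma}

\begin{proof}
Part (b) follows from \eqref{dual}, since $k^*\lesssim e^{-d_\lambda^2/4}\M k$ for $k\in K_\lambda$.

For the upper bound in (a) we may assume that $\lambda=0$ and $w=r+d$ with $d\ge1$. Fix an integer $N>2/p$, let $J=\lceil r\rceil$, and put
\[
\omega(t)=\Big(\frac1J\sum_{j=0}^{J-1}t^j\Big)^N,\qquad
Q(z)=\frac{e^{-w^2/2}}{2\pi i}\int_{|\zeta|=r}e^{\zeta z}\Big(\frac w\zeta\Big)^m\omega\Big(\frac w\zeta\Big)\frac{d\zeta}{w-\zeta}.
\]
Taking the residue at $\zeta=w$ shows that $Q$ and $T_w1$ have the same Taylor coefficients of order less than $m$. On the circle, $|\omega(w/\zeta)|\le(2e^{2d}/|w-\zeta|)^N$. Therefore
\[
Q^*(z)\lesssim e^{v_\lambda(w)+2Nd}\int_{|\zeta|=r}\frac{e^{-|z-\bar\zeta|^2/2}}{|w-\zeta|^{N}}\,|d\zeta|\lesssim\frac{e^{-d^2/4}}{(1+|z-w|)^N},
\]
and $\|Q\|_p\lesssim e^{-d^2/4}$.

For the lower bound let $g\in N_\lambda$, $\delta=\|T_w1-g\|_p\le1$ and $t>0$. There is $z\in D_\lambda$ with $|z-w|\le t$ such that $z=\lambda$ or $\dist(z,\Gamma_\lambda)\ge t$. Evaluating at $z$ and using Lemma~\ref{decay} and \eqref{v}, we get $e^{-t^2/2}\lesssim\delta+e^{-t^2}$. A large fixed $t$ gives $\delta\gtrsim1$.
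\end{proof}

Lemma~\ref{quot} and \eqref{gauss}, with the test functions $T_w1$, give the following.

\begin{corollary}\label{cover}
For $1\le p<\infty$, the estimate $[f]_X\lesssim\|f\|_p$ holds if and only if $S_X<\infty$, and its constant is controlled by $S_X$. For $0<p\le\infty$, if $S_X<\infty$ and $\|f\|_p\lesssim[f]_X$ on $\F^p$, then the discs $D(\lambda,r_\lambda+C)$ cover $\C$ for some $C$.
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{smain}

Suppose that $X$ is both an interpolating and a uniqueness divisor. Then
\begin{equation}\label{lower}
\|f\|_p\lesssim[f]_X,\qquad f\in\F^p.
\end{equation}
By Lemma~\ref{sep} and Corollary~\ref{cover}, the hypotheses of Lemma~\ref{radii} hold.

\subsection{The generating function}\label{gen}
Fix $\lambda_0\in\Lambda$. Choose $f_0\in\F^p$ which belongs to $N_\lambda$ for all $\lambda\ne\lambda_0$ and vanishes at $\lambda_0$ to order exactly $m_{\lambda_0}-1$. Put $G=(z-\lambda_0)f_0$. For every zero $w$ of $G$ we have $G/(z-w)\in\F^p$. By uniqueness, the zero divisor of $G$ is thus exactly $X$, and
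\[
a_\lambda:=|(G/\Phi_\lambda)(\lambda)|>0.
\]
Subharmonicity gives, with the usual meaning for $p=\infty$,
\begin{equation}\label{Glow}
\|G^*\|_{L^p(\Gamma_\lambda)}\gtrsim a_\lambda r_\lambda^{1/p}.
\end{equation}

Next, $e^{v_\lambda(z)}/|z-\lambda|\lesssim r_\lambda^{-1}e^{-\dist(z,\Gamma_\lambda)^2/4}$. For $|z-\lambda|\ge r_\lambda/2$ this follows from \eqref{v}. For $|z-\lambda|\le r_\lambda/2$, the left side increases with $|z-\lambda|$ if $m_\lambda\ge2$, and is bounded if $m_\lambda=1$. Hence $\|\Phi_\lambda/(z-\lambda)\|_p\lesssim r_\lambda^{1/p-1}$. Modulo $N_\lambda$, the function $G/(z-\lambda)$ equals $(G/\Phi_\lambda)(\lambda)\,\Phi_\lambda/(z-\lambda)$. Therefore
\begin{equation}\label{Gup}
[G/(z-\lambda)]_\lambda\lesssim a_\lambda r_\lambda^{1/p-1}.
\end{equation}

\subsection{Two clusters}
Take $R$ and $B_\pm$ from Lemma~\ref{radii}. The sets $E_\pm=\{\lambda:D_\lambda\subset B_\pm\}$ are finite. Put
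\[
L_\pm=\sum_{\lambda\in E_\pm}r_\lambda,\qquad
M_t^\pm=\Big(\frac1{L_\pm}\sum_{\lambda\in E_\pm}r_\lambda a_\lambda^t\Big)^{1/t},
\]
with $M_\infty^\pm=\max_{E_\pm}a_\lambda$, and consider
\[
f(z)=G(z)\sum_{\lambda\in E_-}\frac{r_\lambda}{a_\lambda(z-\lambda)}\in\F^p.
\]
By \eqref{Gup}, $[f]_\lambda\lesssim r_\lambda^{1/p}$ for $\lambda\in E_-$. All the other quotient norms vanish. So \eqref{lower} gives $\|f\|_p\lesssim L_-^{1/p}$.

For $z\in\overline{B_+}$ and $\lambda\in B_-$ we have $\Re(z-\lambda)^{-1}\ge1/(5R)$. Hence $f^*\ge G^*L_-/(5RM_{-1}^-)$ on $\overline{B_+}$. Using \eqref{trace} and \eqref{Glow} on the circles $\Gamma_\mu$, $\mu\in E_+$, we obtain
\[
\frac{L_-}{R\,M_{-1}^-}\,L_+^{1/p}M_p^+\lesssim L_-^{1/p}.
\]
The same inequality holds with the two clusters interchanged. Multiply the two inequalities and use the power mean inequality $M_{-1}^\pm\le M_p^\pm$. The result is
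\[
L_+L_-\lesssim R^2.
\]
For large $R$ this contradicts $L_\pm\gtrsim R\log R$. \qed

\subsection{Proof of Corollary \ref{finite}}
We regard points outside $\Lambda$ as having multiplicity $0$. It is enough to raise one multiplicity by one in the case of interpolation, and to lower one by one in the case of sampling. The opposite changes are trivial.

Let $X$ be interpolating and $w\in\C$. By Theorem~\ref{main}, some nonzero function in $\F^p$ vanishes on $X$. After division by a power of $z-w$, its order at $w$ is exactly $m_w$. Adding multiples of this function lets us prescribe one more derivative at $w$.

Let $X$ be sampling, and let $X'$ be obtained by lowering $m=m_{\lambda_0}$ by one. Then $\|f\|_p\lesssim[f]_{X'}+|f^{(m-1)}(\lambda_0)|$. Suppose that $\|f_n\|_p=1$ and $[f_n]_{X'}\to0$. Along a subsequence $f_n^{(m-1)}(\lambda_0)$ converges, so $f_n$ converges in $\F^p$ to some $f_0\ne0$ vanishing on $X'$. As in Subsection~\ref{gen}, the zero divisor of $G=(z-\lambda_0)f_0$ is exactly $X$. Linear combinations of the functions $G/(z-\lambda)^j$, $1\le j\le m_\lambda$, interpolate all finitely supported data on $X$, and the sampling inequality controls their norms. By normal families, $X$ is interpolating. This contradicts Theorem~\ref{main}. \qed

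\section{Limits of large discs}\label{slim}

From now on $1\le p\le\infty$. We put
\[
f^\sharp(z)=f(z)e^{-z^2/2},\qquad\text{so that}\qquad|f^\sharp(z)|=f^*(z)e^{y^2}.
\]
For real $\phi\in L^1(\R)$ let $f_\phi=\int_\R\phi(x)\,T_x1\,dx\in\F^1$. Then
\begin{equation}\label{test}
f_\phi^\sharp(z)=\int_\R\phi(t)e^{-(z-t)^2/2}dt,\qquad
\langle g,f_\phi\rangle=\int_\R g^\sharp\phi\,dx\quad(g\in\F^\infty).
\end{equation}
Fix a nonzero $\varphi\in C_c^\infty(-1,1)$, $\varphi\ge0$, and let $F_\ell=f_{\varphi(\cdot/\ell)}$. As $\ell\to\infty$, \eqref{test} and \eqref{trace} give
\begin{equation}\label{Fl}
\begin{gathered}
F_\ell^\sharp(\ell x)\to\sqrt{2\pi}\,\varphi(x)\ \text{ uniformly on }\R,\\
F_\ell^*(z)\lesssim e^{-\dist(z,[-\ell,\ell])^2/4},\qquad\|F_\ell\|_p\asymp\ell^{1/p}.
\end{gathered}
\end{equation}

\subsection{The unit scale}

\begin{lemma}\label{half}
Let sides $\Omega_n,\Omega_n'$ converge to half-planes $\Pi,\Pi'$. Let $g_n\in N(\Omega_n)$ and $g_n'\in N(\Omega'_n)$ converge locally uniformly to the same function $g\ne0$, with $\M g_n(0)+\M g_n'(0)=O(1)$. Then $\Pi$ and $\Pi'$ are nested or disjoint.
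\end{lemma}

\begin{proof}
By Lemma~\ref{decay} and \eqref{v},
\[
g^*(z)\lesssim(1+|z|)^9e^{-\dist(z,\C\setminus\Pi)^2},
\]
and the same holds for $\Pi'$. Take $\Pi=\C_+$. Then $g^\sharp/(z+i)^9$ is bounded in $\C_+$. If $\partial\Pi'$ is not horizontal, this function has Gaussian decay on a real half-line. Its logarithmic integral then diverges, so $g=0$. If $\Pi'=\{y<a\}$ with $a>0$, then $|g^\sharp(z)|\lesssim(1+|z|)^9e^{-2a|y|}$ in $\C_-$. So $g^\sharp$ is a polynomial which tends to zero along a ray, and again $g=0$. In all other cases the half-planes are nested or disjoint.
\end{proof}

\begin{lemma}\label{endpoint}
Let $p\in\{1,\infty\}$. There are functions $f_t=f_{\phi_t}$, $t>1$, such that $\|f_t\|_p\to\infty$ as $t\to\infty$, while $|\langle g,f_t\rangle|\le C\|g\|_q$ for every $g\in\F^q$ with $g^\sharp$ bounded in $\C_+$ or in $\C_-$. The constant $C$ is absolute.
\end{lemma}

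\begin{proof}
Take $\phi_t=\Re\psi_t\in L^1(\R)$, where
\[
\psi_t(x)=\frac1{x+i}-\frac1{x+it}\quad(p=1),\qquad\psi_t(x)=\log\frac{x+it}{x+i}\quad(p=\infty).
\]
Then $\psi_t\in H^p(\C_+)$ and $\|\Im\psi_t\|_{L^p(\R)}\le2\pi$. If $g^\sharp$ is bounded in $\C_+$, it lies in $H^q(\C_+)$ by \eqref{trace}. So $\int g^\sharp\psi_t=0$, and $|\langle g,f_t\rangle|=|\int g^\sharp\Im\psi_t|\lesssim\|g\|_q$. For $\C_-$ use $\overline{\psi_t}$.

If $p=\infty$, then $f_t(0)\to\infty$. If $p=1$, then $f_t^\sharp$ converges pointwise on $\R$ to the convolution of $x/(1+x^2)$ with $e^{-x^2/2}$, which is not integrable. Fatou's lemma and \eqref{trace} finish the proof.
\end{proof}

\subsection{The large scale}
Let $\ell\to\infty$, let $\Omega$ be an upper or lower flat sequence with centres $\lambda$, and write $\Phi=\Phi_\lambda$. We have the identity
\[
(\log\Phi^\sharp)'(z)=\frac{r^2}{z-\lambda}+\bar\lambda-z=\frac{2\epsilon r}{z-\lambda}\,s_\Omega(z).
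\]
Consequently, locally uniformly in $w$,
\begin{equation}\label{phase}
\frac d{dw}\log\Phi^\sharp(\ell w)=(\pm2i+o(1))\,\tau_\Omega(w),\qquad\text{and}\quad|\Phi^\sharp|\le1\text{ on }\R.
\end{equation}
Put
\[
\beta_\Omega(g)=\sup_{t\ge\ell}\frac1t\int_{\partial\Omega\cap D(0,t)}g^*\,|d\zeta|.
\]
By \eqref{trace} and H\"older's inequality, $\beta_\Omega(g)\lesssim\ell^{-1/p}\|g\|_p$ for every $p\ge1$.

Let $z\in\Omega$, $z=O(\ell)$, and $d=\dist(z,\partial\Omega)$. For large $n$, the Poisson kernel of $\Omega$ at $z$ is at most $d/|z-\zeta|^2$. Bound it by $1/d$ for $|\zeta|\le2(\ell+|z|)$, and sum dyadically over the rest of the circle. For $g\in N(\Omega)$, the Poisson formula for $g/\Phi$ then gives, with an absolute constant,
\begin{equation}\label{poisson}
|g^\sharp(z)|\lesssim\beta_\Omega(g)\,\frac{\ell+|z|}{\dist(z,\partial\Omega)}\,|\Phi^\sharp(z)|.
\end{equation}

\begin{lemma}\label{osc}
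Let $\Omega$ be flat, $\|\tau_\Omega\|\to\infty$, $g\in N(\Omega)$ and $\beta_\Omega(g)=O(1)$. Then $g^\sharp(\ell x)\to0$ in the sense of distributions on $\{x\in\R:\tilde\tau_\Omega(x)>0\}$.
\end{lemma}

\begin{proof}
Assume that $\Omega$ is upper; the other case is symmetric. Let $\phi$ be a test function on this set. Choose $\eta>0$ such that $\Re\tilde\tau_\Omega(w)>0$ for $w=x+iy$ with $x\in\operatorname{supp}\phi$ and $0\le y\le\eta$. For such $w$ and large $n$, \eqref{flat} shows that $\ell w$ lies in $\Omega$ at distance at least $\ell y/2$ from the boundary. Integrating \eqref{phase} vertically and using \eqref{poisson}, we get
\[
|g^\sharp(\ell w)|\lesssim y^{-1}e^{-c\|\tau_\Omega\|y}
\]
for some $c>0$. Put $\tilde\phi(w)=(\phi(x)+iy\phi'(x))\chi(y)$, where $\chi$ is smooth, equals $1$ near $0$, and vanishes for $y\ge\eta$. Then $|\bar\partial\tilde\phi|\lesssim y$. By Green's formula,
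\[
\Big|\int_\R g^\sharp(\ell x)\phi(x)\,dx\Big|\lesssim\int_0^\eta e^{-c\|\tau_\Omega\|y}\,dy\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{glue}
Let $\Omega^+,\Omega^-$ be an upper and a lower sequence with $\tau_{\Omega^\pm}\to\tau^\pm$. Suppose that $g=g'+k+E$, where
\begin{itemize}
\item $g\in N(\Omega^+)$, $g'\in N(\Omega^-)$ and $\beta_{\Omega^+}(g)+\beta_{\Omega^-}(g')+\M g(0)=O(1)$;
\item $k\in N(\C\setminus\overline{\Omega^+})$ and $\beta_{\Omega^+}(k)\to0$;
\item $E^\sharp(\ell w)\to0$ locally uniformly.
\end{itemize}
Then, along a subsequence, $g^\sharp(\ell w)$ converges locally uniformly to an entire function $h$. If $\tau=\tau^++\tau^-$ is convex and is positive at some real point, then $h=0$.
\end{lemma}

\begin{proof}
Let $w$ range over a fixed disc. If $\pm\Im w\ge1/\ell$, then for large $n$ the point $\ell w$ lies in $\Omega^\pm\setminus\Omega^\mp$, at distance at least $\ell|\Im w|/2$ from both circles. Apply \eqref{phase} and \eqref{poisson} to $g$ above the real axis, and to $g'$ and $k$ below it. This gives $g^\sharp(\ell w)=O(|\Im w|^{-1})$ for $|\Im w|\ge1/\ell$. In the remaining strip, the bound on $\M g(0)$ gives $g^\sharp(\ell w)=O(\ell^3)=O(|\Im w|^{-3})$.

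The subharmonic functions $|g^\sharp(\ell w)|^{1/4}$ are thus bounded in $L^1_{\rm loc}$, and hence locally bounded. So a limit $h$ exists. The same estimates show that
\[
|h(w)|\le C\,\frac{1+|w|}{|\Im w|}\exp\Big(\mp2\Im\int_0^w\tau^\pm(\zeta)\,d\zeta\Big),\qquad w\in\C_\pm.
\]
For real $x_0$ and $\rho\to\infty$ it follows that
\[
\int_0^{2\pi}\log|h(x_0+\rho e^{i\theta})|\,d\theta\le O(1)-4\rho\,\tau(x_0)-\tfrac29\rho^3\tau''.
\]
If $\tau(x_0)>0$ and $\tau''\ge0$, the right side tends to $-\infty$, and so $h=0$.
\end{proof}

\subsection{Choice of the origin}
Call a function $U\ge0$ \emph{moderate} if $U(z)\le(1+|z-w|)^3U(w)$ for all $z,w$. The functions $\M f$ are moderate, and so are their sums and suprema.

\begin{lemma}\label{origin}
Let $u\ge0$, $U$, $V$ be sequences of functions with $U,V$ moderate, $\|u\|_{L^p}\ge1$, $\|U\|_{L^p}=O(1)$ and $\|V\|_{L^p}\to0$. After translations, and multiplication of the three functions by a common positive factor, we have
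\begin{equation}\label{good1}
u(0)=1,\qquad U(0)=O(1),\qquad V(0)\to0.
\end{equation}
Suppose also that $1<p<\infty$ and that $X_n$ are divisors with $S_{X_n}=O(1)$. Then we can arrange that every sequence of circles $\Gamma$ of $X_n$ at bounded distance from $0$ satisfies, uniformly in $t\ge1$,
\begin{equation}\label{good2}
\frac1t\int_{\Gamma\cap D(0,t)}U\,|d\zeta|=O(1),\qquad\frac1t\int_{\Gamma\cap D(0,t)}V\,|d\zeta|\to0.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim put $\tilde U=U$. For the second put $\tilde U=U+\sup_\lambda U_\lambda$, where
\[
U_\lambda(z)=(1+\dist(z,\Gamma_\lambda))^{-2}\sup_{t\ge1}\frac1t\int_{\Gamma_\lambda\cap D(z,t)}U\,|d\zeta|.
\]
The supremum over $t$ is dominated by the Hardy--Littlewood maximal function of $U|_{\Gamma_\lambda}$ at the point of $\Gamma_\lambda$ nearest to $z$. The maximal theorem and polar coordinates give $\int_\C U_\lambda^p\lesssim\int_{\Gamma_\lambda}U^p$. Since $U$ is moderate, \eqref{count} then yields $\|\tilde U\|_{L^p}\lesssim\|U\|_{L^p}$. Define $\tilde V$ in the same way.

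Choose $C$ and positive $\varepsilon_n\to0$ with $\|\tilde U\|_{L^p}\le C/3$ and $\|\tilde V\|_{L^p}\le\varepsilon_n/3$. Then $u>\tilde U/C+\tilde V/\varepsilon_n$ at some point. Move this point to $0$ and divide by the value of $u$ there.
\end{proof}

The bounds on $U$ and $V$ persist under bounded rigid motions. After such a motion, $u(z_n)=1$ for some bounded sequence $z_n$.

\section{Proofs of Theorems \ref{samp} and \ref{end}(a)}\label{ssamp}

\subsection{Necessary condition, $1<p<\infty$}
Let $X$ be sampling. By Corollary~\ref{cover}, $S_X<\infty$. Suppose that \eqref{thick} fails for all $A,\gamma$. Then, in suitable coordinates depending on $n$, there are rectangles
\[
Q_n=\{|x|\le n\ell,\ |y|\le n/\ell\},\qquad\ell=\ell_n\ge1,
\]
with $|Q_n\cap\bigcup D_\lambda|\to0$. The covering property in Corollary~\ref{cover} forces $\ell\to\infty$. We estimate $[F_\ell]_X$ by splitting the discs into three groups.

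Let $\rho_n\to\infty$ so slowly that $\sum_{r_\lambda\le\rho_n}r_\lambda^2=o(\ell)$. By Lemma~\ref{quot}(b), the discs with $r_\lambda\le\rho_n$ contribute $o(\ell)$ to $[F_\ell]_X^p$. To the other discs apply Lemma~\ref{shallow}, with $T=2$ and a large fixed $L$.

Consider the discs which remain after the removal. Let $Y$ be the set of $x\in[-2,2]$ such that $\ell x$ is within distance $L$ of one of them. Each $x\in Y$ either belongs to one of their sets $Z_\lambda$, or is such that the segment $\ell x+i[-1/\ell,1/\ell]$ lies in a disc. Hence $|Y|\to0$. By Lemma~\ref{quot}(b), \eqref{gauss} and \eqref{Fl}, the contribution of these discs is at most a constant times
\[
\int_\C(F_\ell^*)^p\sum e^{-pd_\lambda^2/4}\,dx\,dy\lesssim\ell\,|Y|+\ell e^{-cL^2},
\]
with constants independent of $L$.

Finally, let $D_\lambda$ be one of the removed flat sequences, and let $\tau=\tau_{D_\lambda}$. Since $|Q_n\cap D_\lambda|\to0$, \eqref{member} shows that $|\{x\in[-1,1]:\tau(x)>-t\}|\to0$ for every $t>0$. Thus $\|\tau\|\to\infty$, and $\tilde\tau<0$ on $[-1,1]$ except at two points at most. Let $k\in K_\lambda$ with $\|k\|_q^q=\ell$. The functions $k^\sharp(\ell x)$ are bounded in $L^q(\R)$ by \eqref{trace}. Apply Lemma~\ref{osc} to the exterior of $D_\lambda$. Since $q>1$, it shows that these functions tend weakly to zero in $L^q(-1,1)$. By \eqref{test}, $\langle k,F_\ell\rangle=o(\ell)$, and by \eqref{dual}, $[F_\ell]_\lambda^p=o(\ell)$.

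Altogether $[F_\ell]_X^p\lesssim\ell e^{-cL^2}+o(\ell)$, whereas $\|F_\ell\|_p^p\asymp\ell$. For large $L$ this contradicts sampling.

\subsection{Necessary condition, $p=1,\infty$}
Let $X$ be sampling. If $p=1$, then $S_X<\infty$ by Corollary~\ref{cover}. Suppose that \eqref{segm} fails for all $L_0,c$. Then some segment of length $4n$ misses all the discs $D(\lambda,r_\lambda-1/n)$. It contains a segment of length $n$ at distance at least $n$ from $0$. Choose coordinates in which the latter is $[-n/2,n/2]$. Any sequence of discs $D_\lambda$ then has a subsequence which either escapes to infinity or converges to a half-plane disjoint from $\R$.

Fix $f_t$ from Lemma~\ref{endpoint}. For escaping discs, $[f_t]_\lambda\to0$ by Lemma~\ref{quot}(b). For discs converging to a half-plane, let $k_n\in K_\lambda$, $\|k_n\|_q\le1$, be extremal in \eqref{dual}, and let $k$ be a locally uniform limit of $k_n$. By Lemma~\ref{decay} and \eqref{v}, $k^\sharp$ is bounded in $\C_+$ or in $\C_-$. Dominated convergence gives $\langle k_n,f_t\rangle\to\langle k,f_t\rangle$. Hence $\limsup_n[f_t]_\lambda\le C$, with $C$ independent of $t$.

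For $p=\infty$ we conclude that $\limsup_n[f_t]_X\le C$. For $p=1$, order the discs by their distance from $0$, and assume that the $j$-th disc converges or escapes for each $j$. At most $2S_X$ limits are half-planes. The total contribution of the other discs tends to zero, by Lemma~\ref{quot}(b), \eqref{gauss} and dominated convergence. In both cases sampling gives a bound for $\|f_t\|_p$ independent of $t$, a contradiction.

\subsection{Sufficient condition}

\begin{proposition}\label{psamp}
Fix $p\in[1,\infty]$ and $S$. Fix the constants in \eqref{thick} if $1<p<\infty$, or in \eqref{segm} if $p=1,\infty$. There is $m_0$ such that every divisor which satisfies this condition, has all $m_\lambda\ge m_0$, and has $S_X\le S$ when $p<\infty$, is sampling for $\F^p$.
\end{proposition}

This implies the sufficiency in both theorems. Indeed, take $S=S_X+1$ if $p<\infty$, and replace the finitely many discs with $m_\lambda<m_0$ by one large disc containing them. The new divisor is sampling, and so is $X$ by Corollary~\ref{finite}.

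\begin{proof}
Only the lower estimate needs proof. If the statement fails, there are divisors $X=X_n$ as above with $\min r_\lambda\to\infty$, and functions $f$ with $\|f\|_p=1$ and $[f]_X\to0$.

If $p=1,\infty$, choose $f_\lambda\in f+N_\lambda$ with $\|f_\lambda\|_p\le2[f]_\lambda$, and put $V=\sup_\lambda\M f_\lambda$. If $1<p<\infty$, put
\[
f_\lambda=P_\lambda f,\qquad V=\sup_{\lambda,\mu}\M(P_\lambda P_\mu f)\ge\sup_\lambda\M f_\lambda.
\]
In the latter case \eqref{riesz} and Corollary~\ref{cover} give
\[
\sum_{\lambda,\mu}\|P_\lambda P_\mu f\|_p^p\lesssim\sum_\mu\|P_\mu f\|_p^p\lesssim[f]_X^p.
\]
So $\|V\|_{L^p}\to0$ in all cases. Apply Lemma~\ref{origin} with $u=f^*$ and $U=\M f+V$. The functions $g_\lambda=f-f_\lambda\in N_\lambda$ satisfy $\M g_\lambda\le U$. By Lemma~\ref{decay},
\begin{equation}\label{deep}
f^*(z)\lesssim V(z)+e^{-\dist(z,\Gamma_\lambda)^2/4}U(z),\qquad z\in D_\lambda.
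\end{equation}

\emph{Step 1: the unit scale.}
We may assume that $f$ converges locally uniformly to a nonzero function. Every sequence $g_\lambda$ has the same limit. Consider all nonempty limits of discs of $X_n$ along subsequences. By \eqref{deep}, the origin lies at uniformly bounded depth in any disc containing it, so these limits are half-planes. By Lemma~\ref{half} they are pairwise nested or disjoint. After a rotation they have the form $\{y>a\}$ or $\{y<b\}$, where
\[
\sup b\le\inf a,\qquad\inf a>-\infty,\qquad\sup b<\infty.
\]
Thus some horizontal line misses all of them. Condition \eqref{segm}, applied to a fixed segment of this line, produces a limit which meets the line. This settles the cases $p=1,\infty$.

Let $1<p<\infty$. Order the discs by their distance from $0$, and assume that the $j$-th disc converges for each $j$. At most $2S$ limits are nonempty. By \eqref{thick}, they cannot leave an open strip uncovered. So, after a translation, both $\C_+$ and $\C_-$ occur among them.

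\emph{Step 2: the large scale.}
Apply Lemma~\ref{scale} to those of these sequences which converge to $\C_\pm$. Call such a sequence \emph{principal} if $\tau_{D_\lambda}$ converges. Let $D_\lambda$ and $D_\mu$ be any upper and lower principal sequences, with limit polynomials $\tau^+$ and $\tau^-$. Put
\[
k=P_\lambda P_\mu f-P_\lambda f\in K_\lambda,\qquad g=g_\mu+k=(I-P_\lambda)(I-P_\mu)f\in N_\lambda.
\]
We have $\M k\le2V$ and $\M(g-f)\le3V$. By \eqref{good1} and \eqref{good2}, Lemma~\ref{glue} applies with $g'=g_\mu$ and $E=0$. Since $g^*(z_n)\to1$ along a bounded sequence, the limit $h$ satisfies $|h(0)|\ge1$. The polynomial $\tau^++\tau^-$ is concave and, by Lemma~\ref{scale}, nonzero. By Lemma~\ref{glue}, it must be strictly concave or a negative constant.

Fix the principal pair for which $\tau^+(x)$ and $\tau^-(x)$ are largest as $x\to+\infty$, and keep its function $h$. For any $x_0$, the region
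\[
\{x>x_0,\ \tau^-(x)<y<-\tau^+(x)\}
\]
contains a closed ellipse $\mathcal E$ of area $A$. Indeed, if $\tau^++\tau^-$ is constant, the region is a half-strip. Otherwise its vertical width tends to infinity while $(\tau^\pm)''$ are constant, so it contains arbitrarily large parallelograms. Take $x_0$ large. By \eqref{member}, the ellipse
\[
\mathcal E_n=\{\ell x+iy/\ell:(x,y)\in\mathcal E\},
\]
which has area $A$, eventually misses all the principal discs. Fix $T\ge1$ with $\mathcal E\subset[-T,T]^2$.

\emph{Step 3: the other discs.}
Over any real interval $|x|=O(\ell)$, an arc of $\Gamma_\lambda$ is a graph at distance $o(1)$ from $\R$. Since $U$ and $V$ are moderate, \eqref{good2} shows that $U(\ell x)$ is bounded in $L^1_{\rm loc}(\R)$ and that $V(\ell x)\to0$ there. In particular, for every sequence of points $\nu$ of $X_n$,
\begin{equation}\label{L1}
f^\sharp(\ell x)\to h(x),\qquad g_\nu^\sharp(\ell x)\to h(x)\qquad\text{in }L^1_{\rm loc}(\R).
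\end{equation}

Let $Y$ be the set of $x\in[-T,T]$ with $\ell x\in\bigcup_\nu D(\nu,r_\nu-L)$. By \eqref{deep} and \eqref{L1},
\[
\int_Y|h|\,dx\le Ce^{-L^2/4}+o(1),
\]
with $C$ independent of $L$. Since $h$ has finitely many zeros in $[-T,T]$, we can fix $L\ge1$ so that $2T|Y|\le\gamma/2$ for large $n$.

Apply Lemma~\ref{shallow} with these $T,L$. If $\ell x+iy/\ell\in\mathcal E_n\cap D_\nu$, then $x\in Y\cup Z_\nu$. So the discs which remain after the removal cover at most $\gamma/2+o(1)$ of the area of $\mathcal E_n$.

Let $D_\nu$ be one of the removed flat sequences, and let $\tau=\tau_{D_\nu}$. If $\tau$ is bounded, then $D_\nu\to\C_\pm$. Along a subsequence it is therefore principal, and it misses $\mathcal E_n$. If $\|\tau\|\to\infty$, then Lemma~\ref{osc} and \eqref{L1} show that $h=0$ on $\{\tilde\tau>0\}$. So this set is empty, and $\tau(x)\to-\infty$ almost everywhere. By \eqref{member}, $|\mathcal E_n\cap D_\nu|\to0$.

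Thus $|\mathcal E_n\cap\bigcup D_\nu|\le\gamma/2+o(1)$, which contradicts \eqref{thick}.
\end{proof}

\section{Proofs of Theorems \ref{int} and \ref{end}(b)}\label{sint}

\subsection{Necessary condition}
Let $X$ be interpolating. For $\lambda\ne\mu$ put $r=\min(r_\lambda,r_\mu)$ and $\delta=r_\lambda+r_\mu-|\lambda-\mu|$. By Lemma~\ref{sep}, $\delta$ is bounded above when $r$ is large. We use coordinates in which
\[
\lambda=i(r_\lambda-\delta/2),\qquad\mu=-i(r_\mu-\delta/2).
\]

Let $1<p<\infty$, and suppose that $|D_\lambda\cap D_\mu|\to\infty$ along a sequence of pairs. Then $r\to\infty$ and $\delta>0$. Put $\ell=\sqrt{\delta r}/2$. The intersection lies in a cap of height $\delta$ of the smaller disc, so its area is $O(\delta\ell)$. Hence $\delta\ell\to\infty$ and $\ell\to\infty$. For $\nu=\lambda,\mu$,
\[
\tau_{D_\nu}(x)=\delta\ell\Big(\frac12+o(1)-\frac{r}{8r_\nu}x^2\Big).
\]
Both sequences are thus flat, with $\|\tau\|\to\infty$ and $\tilde\tau>0$ on $[-1,1]$. Write $F_\ell=g+g'$ as in \eqref{split}. Lemma~\ref{osc} applies to both terms, so $F_\ell^\sharp(\ell x)\to0$ in the sense of distributions on $(-1,1)$. This contradicts \eqref{Fl}.

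Let $p=1,\infty$, and suppose that the condition of Theorem~\ref{end}(b) fails. Then there are pairs with $r\to\infty$ and $\delta\to\delta_0\ge0$. Fix $f\in\F^p$ and pass to the limit in \eqref{split}. We obtain $f=g+g'$ with $\|g\|_p+\|g'\|_p\lesssim\|f\|_p$. By Lemma~\ref{decay} and \eqref{v}, $g^\sharp$ is bounded in $\C_+$ and $(g')^\sharp$ is bounded in $\C_-$. Take the functions $f_t$ of Lemma~\ref{endpoint} for the exponent $q$. Then $|\langle f,f_t\rangle|\lesssim\|f\|_p$ for all $f$ and $t$. By duality $\|f_t\|_q$ is bounded, a contradiction.

\subsection{Sufficient condition}
By Corollary~\ref{finite}, it is enough to prove the following.

\begin{proposition}
Fix $p\in[1,\infty]$ and $A,c>0$. There is $m_0$ with the following property. Let all $m_\lambda\ge m_0$. Assume \eqref{area} if $1<p<\infty$, and assume that the discs $D(\lambda,r_\lambda+c)$ are pairwise disjoint if $p=1,\infty$. Then $X$ is interpolating for $\F^p$.
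\end{proposition}

\begin{proof}
It suffices to show that finite families $k_\lambda\in K_\lambda$ satisfy
\begin{equation}\label{rieszseq}
\big\|(\|k_\lambda\|_q)_\lambda\big\|_{\ell^q}\lesssim\|F\|_q,\qquad F=\sum_\lambda k_\lambda.
\end{equation}
Indeed, given data $(f_\lambda)$, the functional $F\mapsto\sum\langle k_\lambda,f_\lambda\rangle$ is then well defined and bounded. By the Hahn--Banach theorem and duality, it is represented by some $f\in\F^p$, and $f-f_\lambda\in N_\lambda$ for all $\lambda$.

Suppose that no $m_0$ works. Then there are divisors $X=X_n$ with $\min r_\lambda\to\infty$, and families for which the left side of \eqref{rieszseq} equals $1$ while $\|F\|_q\to0$. In any coordinates, limits of distinct discs are disjoint. Three half-planes cannot be pairwise disjoint. So the distance from a point to the third nearest disc tends to infinity, uniformly in the point. In particular, $S_X\le2$ for large $n$.

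Put $u=\sum k_\lambda^*$ and $U=\sup\M k_\lambda$. Put $V=\M F$ if $p=1,\infty$, and $V=\M F+\sup_\lambda\M(P_\lambda F)$ otherwise. By \eqref{riesz} and Corollary~\ref{cover}, $\|V\|_{L^q}\to0$. Apply Lemma~\ref{origin} with the exponent $q$. Then $F\to0$ locally uniformly, and Lemma~\ref{decay} gives
\begin{equation}\label{tail}
k_\nu^*(z)\lesssim(1+|z|)^3e^{-d_\nu(z)^2/4}.
\end{equation}
By \eqref{gauss}, the sum of $k_\nu^*$ over the discs escaping to infinity tends to zero locally uniformly. Since $u(0)=1$ and $F(0)\to0$, exactly two discs $D_\lambda,D_\mu$ do not escape. The functions $k_\lambda$ and $-k_\mu$ have a common limit, whose modulus at $0$ is $1/2$.

The limits of $D_\lambda$ and $D_\mu$ are disjoint half-planes. By Lemma~\ref{half}, the limits of their exteriors are disjoint too. So the two half-planes have the same boundary. For $p=1,\infty$ this is impossible, because $\dist(D_\lambda,D_\mu)\ge2c$.

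Let $1<p<\infty$. Choose coordinates so that the exteriors $\Omega^+$ of $D_\lambda$ and $\Omega^-$ of $D_\mu$ converge to $\C_+$ and $\C_-$. Lemma~\ref{scale} gives $\ell$ and $\tau^\pm$. We have $g=g'+k+E$, where
\[
g=k_\lambda-P_\lambda F,\qquad g'=-k_\mu,\qquad k=F-P_\lambda F,\qquad E=-\sum_{\nu\ne\lambda,\mu}k_\nu.
\]
Here $g\in K_\lambda$, $g'\in K_\mu$ and $k\in N_\lambda$. By \eqref{good1} and \eqref{good2}, the first two hypotheses of Lemma~\ref{glue} hold.

To check the third, fix $T$. For large $n$, $D_\lambda\cup D_\mu$ contains $D(0,6T\ell)\cap\{|y|\ge1\}$. By \eqref{area} and $\min r_\nu\to\infty$, no other disc then meets $D(0,5T\ell)$. So for $|z|\le T\ell$, \eqref{tail} and \eqref{gauss} give
\[
|E^\sharp(z)|\lesssim(1+T\ell)^3e^{-2T^2\ell^2}e^{T^2\ell^2}\to0.
\]

Thus Lemma~\ref{glue} applies. Its limit satisfies $|h(0)|\ge1/2$, because $g^*(z_n)\to1/2$ along a bounded sequence. The nonzero convex polynomial $\tau^++\tau^-$ is therefore nowhere positive. Hence it is a negative constant, and $\tau^\pm$ are affine. By \eqref{member}, for every compact subset of the strip $\tau^-(x)<y<-\tau^+(x)$, its image under $(x,y)\mapsto\ell x+iy/\ell$ eventually lies in $D_\lambda\cap D_\mu$. This contradicts \eqref{area}.
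\end{proof}

\subsection{Arbitrary multiplicities, $1<p<2$}\label{last}
Theorems 8.1 and 8.2 of \cite{BHKM} are stated for $2<p<\infty$. They hold for all $1<p<\infty$, as we now check. Their necessary conditions are given by Corollary~\ref{cover} and Lemma~\ref{sep}.

For sampling, suppose that $S_X<\infty$ and that the discs $D(\lambda,r_\lambda-C)$ cover the complement of a compact set, with $C=C(S_X,p)$ large. Keep the discs with $r_\lambda>C$, and add one large disc containing the compact set. This divisor is sampling by Proposition~\ref{psamp}. By Corollaries~\ref{finite} and \ref{cover}, so is $X$.

For interpolation, suppose that the discs $D(\lambda,r_\lambda+C_0)$ are pairwise disjoint. At each point, all but at most one of the distances $d_\lambda$ are at least $C_0$. Lemma~\ref{decay} and \eqref{gauss} give
\[
\sum_\lambda k_\lambda^*\le\Big(\sum_\lambda k_\lambda\Big)^*+Ce^{-C_0^2/8}\sup_\lambda\M k_\lambda.
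\]
Taking $L^q$ norms proves \eqref{rieszseq} when $C_0$ is large, so $X$ is interpolating.

\begin{thebibliography}{99}

\bibitem{ACHK} D. Aadi, C. Cruz, A. Hartmann, K. Kellay, \emph{Multiple sampling and interpolation in Bergman spaces}, arXiv:2202.07263.

\bibitem{BHKM} A. Borichev, A. Hartmann, K. Kellay, X. Massaneda, \emph{Geometric conditions for multiple sampling and interpolation in the Fock space}, Adv. Math. 304 (2017), 1262--1295; arXiv:1508.03932.

\bibitem{BL} A. Borichev, Yu. Lyubarskii, \emph{Riesz bases of reproducing kernels in Fock type spaces}, J. Inst. Math. Jussieu 9 (2010), 449--461.

\bibitem{BS} S. Brekke, K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space III}, Math. Scand. 73 (1993), 112--126.

\bibitem{CMO} C. A. Cruz, X. Massaneda, J. Ortega-Cerd\`a, \emph{Multiple sampling and interpolation in a space of polynomials}, arXiv:2405.19945.

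\bibitem{EHR} L. A. Escudero, A. Haimi, J. L. Romero, \emph{Multiple sampling and interpolation in weighted Fock spaces of entire functions}, Complex Anal. Oper. Theory 15 (2021); arXiv:2004.12922.

\bibitem{LS} Yu. Lyubarskii, K. Seip, \emph{Complete interpolating sequences for Paley--Wiener spaces and Muckenhoupt's $(A_p)$ condition}, Rev. Mat. Iberoamericana 13 (1997), 361--376.

\bibitem{S} K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space I}, J. Reine Angew. Math. 429 (1992), 91--106.

\bibitem{SW} K. Seip, R. Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem{W} O. Wesler, \emph{An infinite packing theorem for spheres}, Proc. Amer. Math. Soc. 11 (1960), 324--326.

\bibitem{Z} K. Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, New York, 2012.

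\end{thebibliography}

\end{document}
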